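\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\botdeg}{\mathbf{0}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ppoly}{\mathfrak{P}}
\newcommand{\qpoly}{\mathfrak{Q}}

\title{Polynomial Atoms, Differences, and Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite-state transducers order infinite words into a hierarchy of degrees, whose minimal non-trivial elements are called atoms. Endrullis, Karhum\"aki, Klop and Saarela proved that there are infinitely many atoms: for each $k\ge1$, the words whose gaps between ones follow a polynomial of order $k$ have a least degree, and this degree is an atom. Their proof combines a structure theorem for transducts with a matrix perturbation argument.

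We give a short proof of the full theorem from the definitions. The structure theorem is avoided by subtracting from the transduct a shifted copy of itself. The matrix argument is replaced by one interpolation identity, which gives the required transducer explicitly.
\end{abstract}

\section{Introduction}\label{sec:intro}

One way to compare two infinite words is to ask whether a machine with finite memory can produce the second while reading the first. The resulting preorder defines the \emph{transducer degrees}, introduced by Endrullis, Hendriks and Klop~\cite{EHK}. The ultimately periodic words form the least degree, and a degree immediately above it is an \emph{atom}.

The first atoms were found among the words
\[
  \seq{f}=10^{f(0)}\,10^{f(1)}\,10^{f(2)}\cdots,
\]
namely for $f(n)=n$ in~\cite{EHK} and for $f(n)=n^2$ in~\cite{EGHZ}. Endrullis, Karhum\"aki, Klop and Saarela~\cite{EKKS} then found one for each polynomial order. (As in their paper, polynomials have an \emph{order} and words have a \emph{degree}.) For $k\ge1$ and positive rationals $a_0,\dots,a_{k-1}$, let
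\begin{equation}\label{eq:p}
  p(n)=\sum_{i=0}^{k-1}a_i\,(kn+i)^k .
\end{equation}
Their main theorem says that $\seq{q}$ can be transduced to $\seq{p}$ for every polynomial $q$ of order $k$ with non-negative rational coefficients, and that the degree of $\seq{p}$ is an atom.

\paragraph*{Our contribution.}
We give a simpler proof of this result (Theorem~\ref{thm:atom}). As in~\cite{EKKS}, we return from a transduct $w$ of $\seq{p}$ that is not ultimately periodic in two steps: from $w$ to some $\seq{q}$ with $q$ of order $k$, and from $\seq{q}$ to $\seq{p}$. We simplify both.

For the first step, the paper~\cite{EKKS} quotes a consequence of the characterisation of transducts by Endrullis, Grabmayer, Hendriks and Zantema~\cite{EGHZ}. The difficulty is that $w$ consists of long periodic stretches, and the boundary between two of them may be invisible. In~\cite{EGHZ} these `transition ambiguities' are removed by merging factors with the help of a periodicity lemma. The merged exponents are tracked by weighted products, and a transducer then has to recognise the remaining boundaries.

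We never locate the boundaries. We add to $w$, modulo $2$, a suitably shifted copy of $w$. This preserves the degree and turns all the periodic stretches into zeros at once (Lemma~\ref{lem:quiet}). Counting the remaining ones modulo a constant then gives $\seq{q}$ (Proposition~\ref{prop:return}).

For the second step, the paper~\cite{EKKS} approximates $n^k$ by transducts of $\seq{q}$, translates weighted products into matrices, and uses a Vandermonde matrix and the continuity of the determinant and the inverse. We differentiate Lagrange's formula and read off the weights (Lemma~\ref{lem:identity}).

Section~\ref{sec:separate} is used in Theorem~\ref{thm:atom} only to see that different orders give different atoms. It also proves, without the power mean inequality, the companion result of~\cite{EKKS} that the degree of $\seq{n^k}$ is not an atom for $k\ge3$.

\paragraph*{Further related work.}
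Several ingredients come from earlier work, although we prove everything we use. Pumping on cycles of zeros goes back to~\cite{EHK}. Lemma~\ref{lem:pump} is essentially one direction of Lemma~4.5 in the extended version of~\cite{EGHZ}, and Lemma~\ref{lem:linear} is a special case of the realisation of weighted products in the same paper. The idea of passing from $q(n)$ to $q(dn)$ for large $d$, and of absorbing the error through the strict positivity of the $a_i$, is from~\cite{EKKS}. The difference of \emph{adjacent} letters is a standard invertible transduction, and it serves as an introductory example in~\cite{EGHZ,EKKS}. What we add is the use of a longer difference, adapted to the transducer, and the formula for the weights.

Kaufmann~\cite{K} classified the degrees below $\seq{n^3}$ and described further cubic polynomials in the atom. That work quotes the characterisation of~\cite{EGHZ} and extends the matrix argument of~\cite{EKKS}. We know of no earlier proof of the theorem that avoids these tools.

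\section{Preliminaries}\label{sec:prelims}

Let $\nat=\{0,1,2,\dots\}$. All words are over $\two=\{0,1\}$. This loses no degrees, since a transducer can encode and decode any finite alphabet by binary words of a fixed length. The letters of a word $y$ are $y(0),y(1),\dots$, and its length is $|y|$. For a finite word $c$ we put $c^\omega=ccc\cdots$, which is empty if $c$ is empty. An infinite word of the form $uc^\omega$ is \emph{ultimately periodic}.

For $f:\nat\to\nat$, the factor $10^{f(i)}$ in the definition of $\seq{f}$ is called \emph{block}~$i$.

\begin{definition}
Let $k\ge1$. We write $\ppoly_k$ for the set of polynomials $f\in\rat[x]$ of order $k$ with $f(\nat)\subseteq\nat$, and $\qpoly_k$ for the set of polynomials of order $k$ with coefficients in $\rat_{\ge0}$. As in~\cite{EKKS}, for $q\in\qpoly_k$ the notation $\seq{q}$ means $\seq{\mu q}$, where $\mu$ is the least positive integer with $\mu q\in\ppoly_k$.
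\end{definition}

Every $f\in\ppoly_k$ has a positive leading coefficient. So the gaps between the ones of $\seq{f}$ tend to infinity, and $\seq{f}$ is not ultimately periodic.

\section{Transducers and Their Degrees}\label{sec:fst}

\begin{definition}
A \emph{finite-state transducer} (FST) $A=(S,s_0,\delta,\lambda)$ has a finite set $S$ of states, an initial state $s_0$, a transition function $\delta:S\times\two\to S$ and an output function $\lambda:S\times\two\to\two^*$. We write $\delta(s,x)$ for the state reached from $s$ by reading the finite word $x$. For finite or infinite $x$, we write $\lambda(s,x)$ for the concatenation of the outputs along the way, and $A(x)=\lambda(s_0,x)$.
\end{definition}

For infinite words, $v\ge w$ means that $w=A(v)$ for some FST $A$. Then $w$ is a \emph{transduct} of~$v$. Feeding the output of one FST into another gives an FST on pairs of states, so $\ge$ is a preorder. We write $v\equiv w$ if $v\ge w\ge v$. The classes of $\equiv$, ordered by $\ge$, are the \emph{degrees}.

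An FST can produce any given ultimately periodic word while ignoring its input. Also, every transduct of $uc^\omega$ is ultimately periodic, because the state at the start of a copy of $c$ eventually repeats. So the ultimately periodic words form the least degree $\botdeg$. An \emph{atom} is a minimal element among the other degrees.

We need one observation about long runs of zeros. Given an FST, put $E=|S|!$. After reading $r\ge E$ zeros from a state $s$, the FST is on a cycle of zeros, and the length of this cycle divides $E$. Hence, for $s'=\delta(s,0^r)$ and all $e\in\nat$,
\begin{equation}\label{eq:loop}
  \delta(s',0^E)=s'
  \qquad\text{and}\qquad
  \lambda(s,0^{r+eE})=\lambda(s,0^r)\,\lambda(s',0^E)^e .
\end{equation}

\section{Transducts of Polynomial Words}\label{sec:transducts}

We first show that, up to equivalence of the output, cycles that read only zeros may be assumed to write only zeros.

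\begin{definition}
An FST $B$ is \emph{quiet} if, for every finite word $x$, the word $B(x0^\omega)$ contains only finitely many ones.
\end{definition}

\begin{lemma}\label{lem:quiet}
If $v\ge w$, then $w\equiv B(v)$ for some quiet FST $B$.
\end{lemma}

\begin{proof}
Let $w=A(v)$ with $A=(S,s_0,\delta,\lambda)$. Let $L\ge1$ be a common multiple of the non-zero numbers among $|\lambda(s,0^E)|$, $s\in S$. For a finite or infinite word $y$, define a word $\Delta(y)$ of the same length by
\[
  \Delta(y)(i)=\big(y(i)+y(i-L)\big)\bmod 2,
\]
where $y(i)=0$ for $i<0$. An FST computes $\Delta$ by remembering its last $L$ input letters. Another computes the inverse of $\Delta$ by remembering its last $L$ output letters. Thus $B=\Delta\circ A$ is an FST with $B(v)=\Delta(w)\equiv w$.

By~\eqref{eq:loop}, we have $A(x0^\omega)=A(x0^E)\,\lambda(s,0^E)^\omega$ for some state $s$. This word is finite or ultimately has period $L$. In both cases its image under $\Delta$ has only finitely many ones.
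\end{proof}

Next we describe what an FST does on the individual blocks of a polynomial word.

\begin{lemma}\label{lem:pump}
Let $f\in\ppoly_k$, let $B=(S,s_0,\delta,\lambda)$ be an FST, and let $E=|S|!$. For all large $i$, the output of $B$ on block $i$ of $\seq{f}$ is
\begin{equation}\label{eq:block}
  y_i=v_i\,c_i^{(f(i)-r_i)/E},
\end{equation}
where the exponent is in $\nat$ and the triples $(v_i,c_i,r_i)\in\two^*\times\two^*\times\nat$ form an ultimately periodic sequence. If $B$ is quiet, then $c_i\in0^*$.
\end{lemma}

\begin{proof}
Consider only $i$ beyond the point from which $f(i)\ge E$. Let $s_i$ be the state in which $B$ enters block $i$, and define $r_i$ by $E\le r_i<2E$ and $r_i\equiv f(i)\pmod E$. Applying~\eqref{eq:loop} at $\delta(s_i,1)$ gives~\eqref{eq:block} with
\[
  s_{i+1}=\delta(s_i,10^{r_i}),\qquad
  v_i=\lambda(s_i,10^{r_i}),\qquad
  c_i=\lambda(s_{i+1},0^E).
\]
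Choose an integer $D\ge1$ such that $Df$ has integer coefficients. Then $E$ divides $f(i+DE)-f(i)$. Hence the pair $(s_i,\ i\bmod DE)$ determines both $(v_i,c_i,r_i)$ and the next pair. There are finitely many pairs, so the triples are ultimately periodic.

If $x$ consists of blocks $0,\dots,i$, then $B(x0^\omega)=B(x)\,c_i^\omega$. This proves the last claim.
\end{proof}

The first step of the main proof is now a matter of counting ones.

\begin{proposition}\label{prop:return}
Let $f\in\ppoly_k$ and $\seq{f}\ge w$ with $w\notin\botdeg$. Then $w\ge\seq{q}$ for some $q\in\ppoly_k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:quiet} we may assume that $w=B(\seq{f})$ with $B$ quiet. Choose $N$ and $m\ge1$ such that, from $i=N$ on, formula~\eqref{eq:block} holds with $c_i\in0^*$ and the triples have period $m$. As $w\notin\botdeg$, it has infinitely many ones. So we may increase $N$ until $v_N$ contains a one.

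After a finite prefix, $w$ is the concatenation of the \emph{rounds}
\begin{equation}\label{eq:round}
  W_n=y_{N+mn}\,y_{N+mn+1}\cdots y_{N+mn+m-1}\qquad(n\in\nat).
\end{equation}
All rounds begin with $v_N$ and contain the same number $\nu\ge1$ of ones. Their lengths are
\[
  |W_n|=b+\frac1E\sum_{i=N}^{N+m-1}|c_i|\,f(mn+i)
\]
for a rational constant $b$. Some $c_i$ in this sum is non-empty, since otherwise all rounds would be equal and $w\in\botdeg$. Therefore $q(n)=|W_n|-1$ is in $\ppoly_k$.

The first one of $W_n$ and the first one of $W_{n+1}$ are exactly $|W_n|$ positions apart. Let an FST discard everything before the first one of $W_0$. From there it counts ones modulo $\nu$, keeps the first one of each round, and writes $0$ for every other letter. Its output is $\seq{q}$.
\end{proof}

\begin{example}
Transition ambiguities are illustrated in~\cite{EGHZ} by the transduct
\[
  w=1\;1(01)\;1(10)^2\;1(01)^3\;1(10)^4\;1(01)^5\cdots
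\]
of $\seq{n}$, in which every second boundary is invisible. Here the shift $L=2$ suffices, and
\[
  \Delta(w)=1110\;\;101\,0^{9}\;\;101\,0^{17}\;\;101\,0^{25}\cdots .
\]
The invisible boundaries leave no trace, so they need no treatment. Discarding $1110$ and changing every second one into a zero gives $\seq{8n+11}$.
\end{example}

Finally, an FST can form non-negative linear combinations of block lengths.

\begin{lemma}\label{lem:linear}
Let $f,g:\nat\to\nat$ satisfy $g(n)=b+\sum_{j=0}^{m-1}b_j\,f(mn+j)$ for all $n$, where $m\ge1$, $b\in\rat$ and $b_j\in\rat_{\ge0}$. Then $\seq{f}\ge\seq{g}$.
\end{lemma}

\begin{proof}
Let $M\ge1$ be a common denominator of $b$ and the $b_j$. A first FST counts blocks modulo~$m$. In block $mn+j$ it replaces each zero by $Mb_j$ zeros, and it erases the one unless $j=0$. This gives $\seq{Mg-Mb}$. A second FST adds $Mb$ zeros to each block, or removes $-Mb$ zeros if $b<0$, which gives $\seq{Mg}$. A third keeps the ones and every $M$-th zero.
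\end{proof}

\section{Separating Polynomial Degrees}\label{sec:separate}

When the transduct is itself a polynomial word, we can read off its blocks from~\eqref{eq:block}. The following lemma is a weak form of the criterion for transducibility between spiralling words in~\cite{EKKS}.

\begin{lemma}\label{lem:orders}
Let $f\in\ppoly_k$ and $g\in\ppoly_l$ with $\seq{f}\ge\seq{g}$. Then there is a polynomial identity
\begin{equation}\label{eq:compare}
  g(\nu x+j)=b+\sum_{i=N}^{N'-1}\beta_i\,f(mx+i)
\end{equation}
with $\nu,m\ge1$ and with $\beta_i\ge0$ not all zero. In particular, $k=l$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pump} to an FST that maps $\seq{f}$ to $\seq{g}$. For large $i$, the word $c_ic_i$ occurs infinitely often in $\seq{g}$. The gaps between ones tend to infinity, so $c_i\in0^*$. We can therefore choose $N$, $m$ and rounds~\eqref{eq:round} as before, with $v_N$ containing a one and with $\nu$ ones in each round.

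Let $N'>N$ be least such that $v_{N'}$ contains a one. The last one of $y_{N+mn}$ starts block $\nu n+j$ of $\seq{g}$, for a fixed $j$. This block ends just before the first one of $y_{N'+mn}$. Counting its zeros gives~\eqref{eq:compare}, with $\beta_i=|c_i|/E$, at every $x=n\in\nat$, and hence identically. The left side is not constant, so some $\beta_i$ is positive, and the right side has order $k$.
\end{proof}

\begin{theorem}[\cite{EKKS}]
If $k\ge3$, then some degree lies strictly between $\botdeg$ and the degree of $\seq{n^k}$.
\end{theorem}

\begin{proof}
We use the witness $f(n)=(2n)^k+(2n+1)^k$ from~\cite{EKKS}. Lemma~\ref{lem:linear} gives $\seq{n^k}\ge\seq{f}$, and $\seq{f}\notin\botdeg$. Suppose that $\seq{f}\ge\seq{n^k}$, so that~\eqref{eq:compare} holds with $g(x)=x^k$. Differentiate it $k-2\ge1$ times. The left side then vanishes at $x=-j/\nu$. The right side is positive for all real $x$, because $f^{(k-2)}(x)$ is a positive multiple of $(2x)^2+(2x+1)^2$. This is a contradiction.
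\end{proof}

\section{An Atom of Each Order}\label{sec:atoms}

For the second step of the main proof, we express the polynomial $p$ of~\eqref{eq:p} in the form required by Lemma~\ref{lem:linear}.

\begin{lemma}\label{lem:identity}
Let $q\in\ppoly_k$. For every sufficiently large integer $d$ there are positive rationals $b_0,\dots,b_{k-1}$ and a rational $b$ such that
\begin{equation}\label{eq:identity}
  d^k\,p(n)=b+\sum_{h=0}^{k-1}b_h\,q(dkn+dh)\qquad(n\in\nat).
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha>0$ be the leading coefficient of $q$. The derivatives $q,q',\dots,q^{(k)}$ have orders $k,k-1,\dots,0$, so
\[
  x^k=\sum_{j=0}^{k}\gamma_j\,q^{(j)}(x)
  \qquad\text{with $\gamma_j\in\rat$ and $\gamma_0=1/\alpha$.}
\]
Let $\ell_0,\dots,\ell_{k-1}\in\rat[t]$ be the Lagrange polynomials for the nodes $0,\dots,k-1$. Thus $\ell_h$ has order $k-1$, equals $1$ at $h$, and vanishes at the other nodes. Then
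\[
  q(dx+dt)=\sum_{h=0}^{k-1}\ell_h(t)\,q(dx+dh)\;+\;\alpha d^k\,t(t-1)\cdots(t-k+1),
\]
because the two sides, as polynomials of order $k$ in $t$, have the same leading coefficient and agree at the $k$ nodes.

Apply the operator $\sum_{j=0}^k\gamma_j\,d^{-j}(\partial/\partial t)^j$. The left side becomes $d^k(x+t)^k$, and the last term remains independent of $x$. Now put $x=kn$ and $t=i$, multiply by $a_i$, and sum over $i<k$. The result is~\eqref{eq:identity}, with
\begin{equation}\label{eq:weights}
  b_h=\frac{a_h}{\alpha}+\sum_{j=1}^{k}\frac{\gamma_j}{d^{\,j}}\sum_{i=0}^{k-1}a_i\,\ell_h^{(j)}(i).
\end{equation}
Neither $\gamma_j$ nor $\ell_h$ depends on $d$. So $b_h=a_h/\alpha+O(1/d)$, which is positive for large $d$.
\end{proof}

\begin{example}
Let $k=3$, $a_0=a_1=a_2=1$ and $q(x)=x^3+4x$. Then $x^3=q-\frac23q''$ and $(\ell_0'',\ell_1'',\ell_2'')=(1,-2,1)$. Formula~\eqref{eq:weights} gives $b_0=b_2=1-2/d^2$ and $b_1=1+4/d^2$. These are positive for $d=2$, where the identity reads
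\[
  8\,p(n)=\tfrac12\,q(6n)+2\,q(6n+2)+\tfrac12\,q(6n+4).
\]
\end{example}

\begin{theorem}[\cite{EKKS}]\label{thm:atom}
Let $k\ge1$ and $p(n)=\sum_{i=0}^{k-1}a_i(kn+i)^k$ with $a_0,\dots,a_{k-1}\in\rat_{>0}$.
\begin{enumerate}
\item[(i)] We have $\seq{q}\ge\seq{p}$ for every $q\in\ppoly_k\cup\qpoly_k$. The degree of $\seq{p}$ is the least element, and hence the infimum, of the degrees of $\seq{q}$ for $q\in\qpoly_k$.
\item[(ii)] The degree of $\seq{p}$ is an atom, and it is the only atom among these degrees.
\item[(iii)] Different values of $k$ give different atoms, so there are infinitely many atoms.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By the definition of $\seq{q}$ for $q\in\qpoly_k$, it suffices to treat $q\in\ppoly_k$. Write $\seq{p}=\seq{\mu p}$ with $\mu p\in\ppoly_k$. Multiply~\eqref{eq:identity} by $\mu/d^k$ and apply Lemma~\ref{lem:linear} with $m=dk$, giving weight zero to the indices that are not multiples of $d$. This shows $\seq{q}\ge\seq{p}$. The second claim follows because $p\in\qpoly_k$.

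(ii) We have $\seq{p}\notin\botdeg$. If $\seq{p}\ge w$ and $w\notin\botdeg$, then Proposition~\ref{prop:return} and (i) give $w\ge\seq{q}\ge\seq{p}$ for some $q\in\ppoly_k$. Thus $w\equiv\seq{p}$, and the degree is an atom. Every other degree in (i) lies strictly above it, and so is not an atom.

(iii) This follows from Lemma~\ref{lem:orders}.
\end{proof}

\section{Future Work}\label{sec:future}

Lemma~\ref{lem:quiet} holds for every input word, but it is informative only when the input has long runs of zeros. It therefore does not help with the question, raised in~\cite{EGHZ,EKKS}, whether the Thue--Morse word has an atom degree. Two other questions are closer to the method.
\begin{enumerate}
\item[(Q1)] Can quiet transducers be used to construct continuum many atoms, as asked in~\cite{EKKS}, among words $\seq{f}$ with non-polynomial $f$?
\item[(Q2)] Formula~\eqref{eq:weights} gives an explicit FST from $\seq{q}$ to $\seq{p}$. How many states are needed for this transduction, in terms of the coefficients of $q$ and $p$?
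\end{enumerate}

\end{document}
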